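\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\out}{out}

\title{Destroying Rigidity in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges or vertices must be deleted from a graph before it stops
being rigid, or globally rigid, in $\R^d$? Cong, Xu and Zhao recently
determined the complexity of these four problems for $d=2$. We classify
them in every dimension. With unit costs, both vertex-deletion problems
can be solved in randomized time $n^{O(d^2)}$, and the order of the
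exponent is optimal under the randomized Exponential Time Hypothesis.
Randomness is used only to test the property itself. Both edge-deletion
problems are NP-hard for every $d\geq3$, so the planar algorithm for
global rigidity has no counterpart in space unless $\mathrm P=\mathrm{NP}$.
With general costs, all four problems are NP-hard for every $d\geq2$. In
every hard case, including the planar ones, we also prove that
approximation within any constant factor is W[1]-hard. This answers the
recognition questions of Jord\'an and Whiteley in all dimensions, up to
derandomizing the tests for rigidity and global rigidity.
\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper concerns the cheapest way to make a graph lose rigidity or
global rigidity in $\R^d$ by deleting edges or vertices. The optimum
measures how many failures a bar structure, a sensor network or a
formation of agents is certain to survive. Many such systems are
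three-dimensional, whereas the known exact algorithms rest on
characterizations that hold only in the plane.

A \emph{placement} of a graph $G=(V,E)$ is a map $p:V\to\R^d$. It is
\emph{generic} if its coordinates are algebraically independent over
$\mathbb Q$. Two placements are \emph{equivalent} if they give each edge
the same length, and \emph{congruent} if they give each pair of vertices
the same distance. Fix a generic $p$. The graph $G$ is \emph{rigid} in
$\R^d$ if all placements equivalent and sufficiently close to $p$ are
congruent to $p$. It is \emph{globally rigid} in $\R^d$ if all placements
equivalent to $p$ are congruent to $p$. Neither property depends on the
choice of $p$ \cite{AR,Connelly,GHT}.

\paragraph*{Previous work and open problems.}
Jord\'an and Whiteley \cite[p.~1671]{JW} asked for the complexity of
deciding, given $G$ and $k$, whether rigidity or global rigidity survives
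all deletions of fewer than $k$ edges, or of fewer than $k$ vertices. On
the line, the two properties are connectivity and 2-connectivity, and
all versions reduce to minimum cuts. Cong, Xu and Zhao \cite{CXZ} settled
the planar case. With unit costs, they showed that edge deletion
destroying rigidity is NP-hard and that the other three problems are in
P. With general costs, they showed that all four are NP-hard. Their later
paper \cite{CXZ2} gives algorithms for the analogous problem in
quasi-graphic matroids and in certain count matroids, a class that does
not include the plane rigidity matroid.

Coning lifts the NP-hardness results of \cite{CXZ} to higher dimensions,
but it says nothing about the three problems that are tractable in the
plane. For these, the closest result in general dimension is the theorem
of Vill\'anyi \cite{Villanyi} that $d(d+1)$-connected graphs are globally
rigid in $\R^d$. It shows that both vertex-deletion numbers are within
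$d(d+1)$ of the vertex connectivity. The hardness results of \cite{CXZ}
also leave room for approximation and parameterized algorithms. They
start from minimum $k$-cut, which has a 2-approximation \cite{SV} and is
fixed-parameter tractable in the number of deleted edges \cite{KT}.

\paragraph*{Our results.}
Table~\ref{tab:results} shows the classification. Throughout, $n$ is the
number of vertices of the input graph, and ETH is the Exponential Time
Hypothesis.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcccc}
\hline
 & & \multicolumn{2}{c}{Rigidity} & \multicolumn{2}{c}{Global rigidity}\\
Delete & & Unit costs & General costs & Unit costs & General costs\\
\hline
Edges & $d=2$ & hard & hard & P \cite{CXZ} & hard\\
 & $d\geq3$ & hard & hard & hard & hard\\
Vertices & $d=2$ & P \cite{CXZ} & hard & P \cite{CXZ} & hard\\
 & $d\geq3$ & randomized P & hard & randomized P & hard\\
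\hline
\end{tabular}
\caption{The deletion problems in a fixed dimension $d$. An entry
``hard'' stands for all three conclusions of Theorem~\ref{thm:hard}. For
$d=2$, the first conclusion, NP-hardness, is due to \cite{CXZ}.}
\label{tab:results}
\end{table}

\begin{theorem}[Unit-cost vertex deletion]\label{thm:vertex}
Given $d\geq1$ and a noncomplete graph $G$, one can construct
deterministically, in time $n^{O(d^2)}$, a list of vertex sets that
contains a minimum set destroying rigidity in $\R^d$ and a minimum set
destroying global rigidity in $\R^d$. Consequently, for either property,
\begin{itemize}
\item a minimum set can be found in time $n^{O(d^2)}$ by a randomized
algorithm with bounded error;
\item for fixed $d$, a minimum set can be found in deterministic
polynomial time if and only if the property can be tested in
deterministic polynomial time.
\end{itemize}
\end{theorem}

Complete graphs are excluded because they keep both properties under
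every vertex deletion.

\begin{theorem}[Edge deletion and weighted deletion]\label{thm:hard}
Fix a dimension $d$ and one of the following problems:
\begin{itemize}
\item unit-cost edge deletion destroying rigidity, with $d\geq2$;
\item unit-cost edge deletion destroying global rigidity, with $d\geq3$;
\item edge or vertex deletion destroying either property, with $d\geq2$
and with two polynomially bounded positive integer costs.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item Computing the optimum value is NP-hard.
\item For every constant $\gamma\geq1$, it is W[1]-hard with parameter
$b$ to distinguish optimum at most $b$ from optimum greater than
$\gamma b$.
\item Assuming ETH, there is a constant $C$ such that no polynomial-time
algorithm approximates the optimum within a factor of
$n^{1/(\log\log n)^C}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dependence on the dimension]\label{thm:dimension}
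If $d$ is part of the input, then unit-cost vertex deletion destroying
either property is NP-hard. Assuming ETH, it cannot be solved in time
$f(d)\,n^{o(d^2)}$ for any computable $f$. The same bound holds for
randomized algorithms under the randomized version of ETH.
\end{theorem}

Thus, for each $d\geq3$, the two vertex questions of Jord\'an and
Whiteley can be decided in randomized polynomial time, and the two edge
questions are coNP-hard. We do not remove the randomness from
Theorem~\ref{thm:vertex}. Doing so is equivalent to derandomizing the
test of the property, a well-known open problem in general. A recent
preprint \cite{Det3} announces a deterministic test for rigidity in
$\R^3$, based on Graver's maximality conjecture, for which a proof is
given in \cite{Graver}. With that test, our algorithm for rigidity in
$\R^3$ is deterministic. None of our proofs uses these two preprints.

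\paragraph*{Organization.}
Section~\ref{sec:preliminaries} collects the tools from rigidity theory.
Section~\ref{sec:algorithms} proves Theorem~\ref{thm:vertex}.
Section~\ref{sec:hardness} proves Theorems~\ref{thm:hard}
and~\ref{thm:dimension}.

\section{Preliminaries}\label{sec:preliminaries}

Graphs are finite and simple, except for the auxiliary loopless
multigraphs denoted by $\Gamma$. We write $N_G(v)$ and $N_G[v]$ for the
open and closed neighborhoods of $v$, and $K(Z)$ for the complete graph
on $Z$. We put $[m]=\{1,\ldots,m\}$ and $D=\binom{d+1}2$. A statement
about \emph{the property} applies both to rigidity and to global rigidity
in $\R^d$. Complete graphs have the property, disconnected graphs do not,
and adding edges preserves it.

An \emph{infinitesimal motion} of $G$ at a placement $p$ is a map
$u:V\to\R^d$ with $\langle p(x)-p(y),u(x)-u(y)\rangle=0$ for every edge
$xy$. It is \emph{trivial} if it is induced by an \emph{infinitesimal
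isometry} $z\mapsto Sz+t$, where $S$ is skew-symmetric. Infinitesimal
isometries form a space of dimension $D$, and each is determined by its
values at $d+1$ affinely independent points. For generic $p$, the graph
is rigid exactly when all its infinitesimal motions are trivial
\cite{AR}. Let $r_d(G)$ be the rank of the above linear system at a
generic $p$. Translations show that $r_d(G)<d|V|$ when $V\neq\emptyset$.
The graph is \emph{independent} if $r_d(G)=|E|$. A pair $x,y$ is
\emph{linked} in $G$ if $r_d(G+xy)=r_d(G)$. In a rigid graph all pairs
are linked.

The following facts are standard; see the survey \cite{CJJT}.

\begin{lemma}[Basic operations]\label{lem:operations}\leavevmode
\begin{enumerate}
\item[(a)] If two graphs with the property share at least $d+1$ vertices,
then their union has the property. For rigidity, $d$ common vertices
suffice.
\item[(b)] If $x$ and $y$ lie in a subgraph of $G$ with the property,
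then $G$ has the property if and only if $G+xy$ does.
\item[(c)] If $G_0\cup G_1$ has the property and $Z=V(G_0)\cap V(G_1)$,
then $G_0\cup K(Z)$ has the property.
\item[(d)] Adding a vertex with at least $d$ neighbors preserves
rigidity, and adding one with at least $d+1$ neighbors preserves global
rigidity.
\item[(e)] Adding a vertex with at most $d$ neighbors preserves
independence. So does a \emph{1-extension}, which deletes an edge $xy$
and adds a vertex with $d+1$ neighbors including $x$ and $y$.
\end{enumerate}
\end{lemma}

For (c), note that an equivalent placement of $G_0\cup K(Z)$ moves $Z$ by
an isometry, and this isometry extends the placement to $G_1$. The same
argument applies to infinitesimal motions.

\begin{theorem}[Coning, \cite{Whiteley,CW}]\label{thm:coning}
Let $G'$ be obtained from $G$ by adding a vertex adjacent to all others.
Then $G$ is rigid in $\R^d$ if and only if $G'$ is rigid in $\R^{d+1}$.
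The same holds for global rigidity.
\end{theorem}

A \emph{stress} at $p$ is a map $\omega:E\to\R$ with
$\sum_{y\in N_G(x)}\omega_{xy}(p(y)-p(x))=0$ for all $x\in V$. Its
\emph{kernel} consists of the maps $z:V\to\R$ with
$\sum_{y\in N_G(x)}\omega_{xy}(z(y)-z(x))=0$ for all $x\in V$.

\begin{theorem}[Conditions for global rigidity, \cite{Hendrickson,Connelly}]
\label{thm:global}
Let $G$ have at least $d+2$ vertices. If $G$ is globally rigid, then
$G-e$ is rigid for every edge $e$. If some stress at a generic placement
has a kernel of dimension at most $d+1$, then $G$ is globally rigid.
\end{theorem}

We use a result of Jord\'an and Vill\'anyi in the form stated in
\cite[Lemmas~2.3 and~2.4]{Villanyi}.

\begin{lemma}[Linked pairs, \cite{JV}]\label{lem:linked}
Let $x,y\in V_0\subseteq V(G)$ be nonadjacent and linked in $G[V_0]$.
Suppose that $G$ has an $x$--$y$ path with no internal vertex in $V_0$.
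Then $G$ is globally rigid if and only if $G+xy$ is.
\end{lemma}

Call a graph \emph{saturated} for the property if it lacks the property
but gains it when any missing edge is added. Every graph lacking the
property is a spanning subgraph of a saturated graph.

\begin{lemma}[Saturated graphs]\label{lem:saturated}
Let $H$ be saturated for the property.
\begin{enumerate}
\item[(a)] The vertex set of any subgraph with the property is a clique
of $H$. In particular, the union of two cliques sharing at least $d+1$
vertices is a clique.
\item[(b)] If $x,y$ are linked in $H[V_0]$ and are joined by a path with
no internal vertex in $V_0$, then they are adjacent. In particular, if
$H-w$ is rigid, then $N_H[w]$ is a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:operations}(a,b). For global
rigidity, (b) follows from Lemma~\ref{lem:linked}. For rigidity, it holds
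because joining a linked pair does not raise the rank.
\end{proof}

Finally, both properties have randomized bounded-error tests that run in
time polynomial in $n$ and $d$. They compute the ranks of the linear
systems above at random points \cite[Section~5]{GHT}.

\section{Algorithms}\label{sec:algorithms}

We prove Theorem~\ref{thm:vertex}. The plan comes from the planar
algorithm of \cite{CXZ}: find a rigid piece with a small boundary in the
graph left by an optimum deletion, guess that boundary, and push the
deletion set away from the piece. In \cite{CXZ}, the piece is found from
the rank formula of the plane rigidity matroid. We find it in a saturated
supergraph instead. This needs no description of the rigidity matroid,
and it treats both properties at once. Put
\[
c=2d^2+3d.
\]

\subsection{A clique with a small boundary}

\begin{proposition}\label{prop:clique}
Let $H$ be saturated for the property, with minimum degree at least $c$.
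Then there are a maximal clique $B$ of $H$ and a set $Z\subsetneq B$ with
$|Z|=c$ such that no vertex of $B\setminus Z$ has a neighbor outside $B$.
\end{proposition}

A bound of order $d^4$ would follow by combining Vill\'anyi's theorem
with a theorem of Penev, Thomass\'e and Trotignon \cite{PTT} on highly
connected subgraphs with small boundary. To reach order $d^2$, we adapt
the random-ordering argument of \cite{Villanyi} directly.

\begin{proof}
Call a vertex \emph{private} if it lies in exactly one maximal clique,
and \emph{shared} otherwise. All neighbors of a private vertex lie in its
maximal clique, so that clique has at least $c+1$ vertices. If a maximal
clique $B$ has a private vertex and at most $c$ shared vertices, we can
take for $Z$ any $c$-subset of $B$ containing the shared ones. Suppose,
for a contradiction, that every maximal clique with a private vertex has
at least $c+1$ shared vertices. Then the subgraph $H'$ induced by the
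shared vertices is nonempty.

Every vertex $v$ of $H'$ has degree at least $c$ in $H'$. Indeed, either
$v$ has no private neighbor, or it lies in a clique with at least $c$
other shared vertices. Moreover, $N_{H'}[v]$ is not a clique. Suppose
that it were contained in a maximal clique $B$ of $H$, and let $B'$ be
any maximal clique of $H$ containing $v$. The shared vertices of $B'$ lie
in $B$, so either $B'\subseteq B$ or $|B\cap B'|\geq c+1$. In both cases
$B'=B$, using Lemma~\ref{lem:saturated}(a) in the second. This would make
$v$ private.

Order $V(H')$ uniformly at random, and let $P_v$ be the set of neighbors
of $v$ in $H'$ that precede $v$. We select edges vertex by vertex in this
order. If $|P_v|\geq d+1$ and $P_v$ contains nonadjacent vertices $x,y$,
select $d+1$ edges from $v$ to $P_v$, including $vx$ and $vy$. Otherwise,
select $\min\{|P_v|,d\}$ edges from $v$ to $P_v$. In the first case,
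$x,y$ are not linked in $H-v$ by Lemma~\ref{lem:saturated}(b). Hence $xy$
can be added to the edges selected so far without losing independence,
and our step is a 1-extension of the resulting graph. By
Lemma~\ref{lem:operations}(e), the selected graph stays independent
throughout. It therefore has fewer than $d|V(H')|$ edges.

Fix a vertex $v$ of degree $m\geq c$ in $H'$. The size of $P_v$ is
uniform on $\{0,\ldots,m\}$, so
\[
\mathbb E\bigl[\min\{|P_v|,d\}\bigr]=d-\frac{D}{m+1}.
\]
Let $i$ be an integer with $(m+d)/2\leq i\leq m$. There are at least
$(m-d)/2$ such integers, and each is at least $d+1$. In any ordering of
$N_{H'}(v)$, the first $i$ vertices and the last $i$ vertices cover
$N_{H'}(v)$ and have at least $d$ vertices in common. These two sets
cannot both be cliques, since after adding $v$ to each,
Lemma~\ref{lem:saturated}(a) would make $N_{H'}[v]$ a clique. By
symmetry, a uniformly random $i$-subset of $N_{H'}(v)$ is a clique with
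probability at most $1/2$. Conditioned on $|P_v|=i$, the set $P_v$ is
such a subset. The expected number of edges selected at $v$ is thus at
least
\[
d-\frac{D}{m+1}+\frac{m-d}{4(m+1)}\geq d,
\]
because $m-d\geq c-d=4D$. Some ordering therefore selects at least
$d|V(H')|$ edges, a contradiction.
\end{proof}

\subsection{Separations of nearly minimum order}

An \emph{$s$--$t$ separation} of a graph is a pair $(L,R)$ of sets
covering its vertices such that $s\notin R$, $t\notin L$, and no edge
joins $L\setminus R$ to $R\setminus L$. Its \emph{order} is $|L\cap R|$.
Write $(L,R)\preceq(L',R')$ if $L\subseteq L'$ and $R\supseteq R'$. The
next lemma is a version of Razgon's enumeration \cite{Razgon} of the
important separators of Marx \cite{Marx}. We prove the form that we need.

\begin{lemma}\label{lem:separations}
Let $s,t$ be distinct nonadjacent vertices of a graph on at most $n$
vertices, and let $\lambda$ be the minimum order of an $s$--$t$
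separation. In time $n^{O(c)}$ one can list $s$--$t$ separations with the
following property. For every $s$--$t$ separation $(L,R)$ of order at
most $\lambda+c$, some listed $(L',R')$ satisfies $(L,R)\preceq(L',R')$
and $|L'\cap R'|\leq|L\cap R|$.
\end{lemma}

\begin{proof}
For vertex sets $Y$ and $U$, let $\mathcal S(Y,U)$ consist of the
$s$--$t$ separations $(L,R)$ with $Y\subseteq L$ and $U\cap R=\emptyset$.
With $(L_1,R_1)$ and $(L_2,R_2)$, this family contains
$(L_1\cup L_2,R_1\cap R_2)$ and $(L_1\cap L_2,R_1\cup R_2)$, and the sum
of the two orders is unchanged. Hence, if the family is nonempty, its
members of minimum order include a $\preceq$-greatest one, $\sigma(Y,U)$.
It is found by one maximum-flow computation, as the minimum cut with the
largest source side in the usual vertex-split network. We list
$\sigma(Y,U)$, whenever it exists, for all $|Y|+|U|\leq c$.

Given $(L,R)$, start from $Y=U=\emptyset$, and write
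$\sigma(Y,U)=(L',R')$. While $(L,R)\not\preceq(L',R')$, add a vertex of
$L\setminus L'$ to $Y$ or a vertex of $R'\setminus R$ to $U$. The new
family still contains $(L,R)$. It contains no separation
$\preceq(L',R')$, so its minimum order is strictly larger than before.
The minimum order starts at $\lambda$ and never exceeds
$|L\cap R|\leq\lambda+c$. Thus the process stops within $c$ steps, at a
listed separation as required.
\end{proof}

\subsection{Vertex deletion destroying either property}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $G=(V,E)$. The list consists of the following sets.
\begin{enumerate}
\item For each vertex $v$, all sets whose symmetric difference with
$N_G(v)$ has fewer than $2c$ elements.
\item For each $Z\subseteq V$ with $|Z|=c$ and all distinct nonadjacent
$s,t\notin Z$, the sets $L'\cap R'$, where $(L',R')$ is listed by
Lemma~\ref{lem:separations} for $G-Z$.
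\end{enumerate}
It is constructed in time $n^{O(c)}=n^{O(d^2)}$.

Fix either property, and let $X$ be a minimum set such that $G-X$ lacks
it. Let $\kappa$ be the vertex connectivity of $G$. Since $G$ is not
complete, some $\kappa$ vertices disconnect it, so $|X|\leq\kappa$. Let
$H$ be a saturated graph containing $G-X$ as a spanning subgraph.

Suppose that some vertex $v$ has degree less than $c$ in $H$. Then
$|N_G(v)\setminus X|<c$. Since $|X|\leq\kappa\leq|N_G(v)|$, we also have
$|X\setminus N_G(v)|<c$. Hence $X$ is a set of the first kind.

Otherwise, take $B$ and $Z$ from Proposition~\ref{prop:clique}. Choose
$s\in B\setminus Z$ and, as $H$ is not complete, $t\in V(H)\setminus B$.
The sets
\[
L=(B\setminus Z)\cup X,\qquad R=V\setminus B
\]
form an $s$--$t$ separation of $G-Z$ with $L\cap R=X$. Its order is at
most $\kappa$, while every $s$--$t$ separation of $G-Z$ has order at
least $\kappa-c$. Lemma~\ref{lem:separations} therefore gives a listed
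set $X'=L'\cap R'$ with $(L,R)\preceq(L',R')$ and $|X'|\leq|X|$.

We claim that $G-X'$ lacks the property. Put $W=R'\setminus L'$, so that
\[
t\in W\subseteq R\setminus L=V(H)\setminus B.
\]
The graph $G-X'$ is the union of $G[W\cup Z]$ and
$G[(L'\setminus R')\cup Z]$, which meet in $Z$. If it had the property,
then so would $G[W\cup Z]\cup K(Z)$, by Lemma~\ref{lem:operations}(c).
This is a subgraph of $H$, so $W\cup Z$ would be a clique of $H$ by
Lemma~\ref{lem:saturated}(a). Since $|Z|\geq d+1$, the same lemma would
make $B\cup W$ a clique, contrary to the maximality of $B$. Thus $X'$ is
a minimum deletion set.

To find an optimum, test the property after deleting each listed set, and
return a smallest set for which it fails. There are at most $2^n$
distinct sets, so $O(n)$ repetitions of each randomized test keep the
total error bounded. A deterministic test makes the whole algorithm
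deterministic. Conversely, a deletion algorithm yields a test, because a
noncomplete graph lacks the property exactly when its optimum is zero.
\end{proof}

\section{Hardness}\label{sec:hardness}

Let $\cA=(A_1,\ldots,A_m)$ be a family of subsets of $[q]$, and put
$A(T)=\bigcup_{i\in T}A_i$ for $T\subseteq[m]$. Call $T$ a
\emph{violator} if $|A(T)|<|T|$. Let $\eta(\cA)$ be the minimum size of a
violator, that is, the girth of the transversal matroid of $\cA$. We
assume that all $A_i$ are nonempty and that a violator exists, since the
other instances are solved by bipartite matching. Thus $\eta(\cA)\leq m$.

For each problem in Theorem~\ref{thm:hard}, we construct in polynomial
time an instance whose optimum is exactly $\eta(\cA)$. We then show that
$\eta$ is hard to approximate. The last subsection proves
Theorem~\ref{thm:dimension} with the same tools. From now on $d\geq2$.

\subsection{Bodies, bars and chains}

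A \emph{model} of a multigraph $\Gamma$ is a graph built as follows. Take
disjoint cliques $B_x$, called \emph{bodies}, one for each node $x$ of
$\Gamma$. Represent each edge $xy$ of $\Gamma$ by a \emph{link} of one of
two kinds.
\begin{itemize}
\item A \emph{bar} is a single edge between $B_x$ and $B_y$.
\item A \emph{chain}, allowed only when $d=3$, consists of five disjoint
vertex pairs $J_0,\ldots,J_4$ and the four cliques $J_i\cup J_{i+1}$,
$0\leq i\leq3$. Here $J_0\subseteq B_x$ and $J_4\subseteq B_y$. The six
\emph{interior} vertices in $J_1\cup J_2\cup J_3$ lie in no body.
\end{itemize}
We require that the links be pairwise vertex-disjoint and that each body
have at least $d+1$ vertices lying in no link.

We will show that a chain can take the place of a bar. Its advantage is
that each of its edges lies in a clique on $d+1$ vertices. It can
therefore be protected against edge deletions without creating a
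separator of size $d$, which would destroy global rigidity.

Fix a root $r$ of $\Gamma$. Call $\Gamma$ \emph{sparse} if every nonempty
set $S$ of nonroot nodes induces at most $D(|S|-1)$ edges. The
\emph{surplus} of such a set $S$ is the number of edges with at least one
end in $S$, minus $D|S|$.

\begin{proposition}\label{prop:model}
Let $G$ be a model of a sparse rooted multigraph $\Gamma$. Then $G$ is
rigid in $\R^d$ if and only if every surplus is nonnegative. It is
globally rigid in $\R^d$ if and only if every surplus is positive.
\end{proposition}

For bars alone, this follows from theorems of Tay \cite{Tay} and of
Connelly, Jord\'an and Whiteley \cite{CJW}. Chains are body--hinge
structures, whose global rigidity was characterized by Jord\'an, Kir\'aly
and Tanigawa \cite{JKT}. We need both kinds of link together, so we give
a proof. It uses Tay's theorem, which says that a model without chains is
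rigid exactly when $\Gamma$ has $D$ edge-disjoint spanning trees. The
step to global rigidity follows the vertex-removal method of Tanigawa
\cite{Tanigawa}. We start with two lemmas, the second of which is also a
consequence of \cite{JKT}.

\begin{lemma}\label{lem:count}
Let $B_1,\ldots,B_t,Y$ be disjoint vertex sets of a graph $G$, with union
$U$. Suppose that each $B_i$, and also $V(G)\setminus U$, has at least
$d+1$ vertices. If fewer than $Dt+d|Y|$ edges meet $U$ without lying
inside some $B_i$, then $G$ is not rigid.
\end{lemma}

\begin{proof}
Fix a generic placement. Consider the maps $V(G)\to\R^d$ that vanish
outside $U$ and are induced by an infinitesimal isometry on each $B_i$.
They form a space of dimension $Dt+d|Y|$. Only the counted edges impose
conditions on this space, so it contains a nonzero infinitesimal motion.
This motion vanishes at $d+1$ vertices and hence is not trivial.
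\end{proof}

\begin{lemma}\label{lem:ring}
Let $J_0,\ldots,J_4$ be disjoint pairs. The union of the five complete
graphs $K(J_i\cup J_{i+1})$, with indices modulo five, is globally rigid
in $\R^3$.
\end{lemma}

\begin{proof}
The graph has $25$ edges and rank at most $3\cdot10-6=24$, so it has a
nonzero stress $\omega$ at a generic placement $p$. Put
$\hat x=(p(x),1)\in\R^4$, and define
\[
M_i=(\omega_{xy})_{x\in J_i,\,y\in J_{i+1}},\qquad
\tau_i=\sum_{x\in J_i,\,y\in J_{i+1}}\omega_{xy}\,\hat x\wedge\hat y.
\]
The stress equation at $x$ gives
$\sum_y\omega_{xy}\,\hat x\wedge\hat y=0$. Summing over $x\in J_i$ shows
that $\tau_i=\tau_{i-1}$. Call the common value $\tau$.

The four vectors of $J_i\cup J_{i+1}$ form a basis of $\R^4$, so $\tau=0$
if and only if $M_i=0$. If all $M_i$ vanished, the stress equations would
also force $\omega=0$ on the edges inside the pairs. Hence $\tau\neq0$,
and no $M_i$ vanishes. If some $M_i$ had rank one, then $\tau$ would be
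decomposable and would represent a line of projective $3$-space. For
every pair $J_j=\{x,x'\}$ we have $\tau_j\wedge\hat x\wedge\hat x'=0$, so
this line would meet the five lines spanned by the pairs. This is
impossible for generic $p$: quintuples of lines form a variety of
dimension $20$, and those with a common transversal form a subvariety,
defined over $\mathbb Q$, of dimension at most $4+5\cdot3=19$.

Thus every $M_i$ is invertible. If a vector in the kernel of $\omega$
vanishes on $J_{i-1}\cup J_i$, then the equations at $J_i$ show that it
vanishes on $J_{i+1}$. Hence a kernel vector is determined by its four
values on $J_0\cup J_1$, and Theorem~\ref{thm:global} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
\emph{Necessity.}
Let $S$ be a nonempty set of nonroot nodes. We apply
Lemma~\ref{lem:count} to the bodies of $S$, with $Y$ the set of interior
vertices of the chains incident with $S$. Each such chain contributes
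$19$ counted edges and adds $18$ to $d|Y|$. Each bar incident with $S$
contributes one counted edge. So the number of counted edges is
$D|S|+d|Y|$ plus the surplus of $S$. If the surplus is negative, $G$ is
not rigid. If it is zero, deleting any counted edge leaves a nonrigid
graph, and $G$ is not globally rigid by Theorem~\ref{thm:global}.

\emph{Sufficiency for rigidity.}
Assume that every surplus is nonnegative. Let $S_0,\ldots,S_t$ be a
partition of the nodes with $r\in S_0$, and put
$S=S_1\cup\dots\cup S_t$. The number of edges between different parts is
at least
\[
D|S|-\sum_{i=1}^tD(|S_i|-1)=Dt.
\]
By the theorem of Nash-Williams and Tutte \cite{NW,Tutte}, $\Gamma$ has
$D$ edge-disjoint spanning trees. Tay's theorem now covers models without
chains. We continue by induction on the number of chains.

Let $J_0,\ldots,J_4$ be a chain from $B_x$ to $B_y$, and let $G_0$ be $G$
without these ten vertices. Fix a generic placement $p$ of $G_0$, and let
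$\mathcal M$ be the space of infinitesimal motions of $G_0$ that vanish
on $B_x\setminus J_0$. By induction, $G_0$ becomes rigid if we add one
new vertex to each of the two bodies and join them by a bar. Every member
of $\mathcal M$ extends uniquely to the enlarged bodies, and the bar
imposes one linear condition. Hence $\dim\mathcal M\leq1$, and only the
zero member of $\mathcal M$ vanishes on $B_y\setminus J_4$. Let
$\mathcal L$ be the space of infinitesimal isometries that members of
$\mathcal M$ induce on $B_y\setminus J_4$. Then $\dim\mathcal L\leq1$.

Infinitesimal rotations about lines span the six-dimensional space of
infinitesimal isometries of $\R^3$. So there are five lines whose
rotations are linearly independent modulo $\mathcal L$. This is an open
condition. We can therefore extend $p$ to a generic placement of $G$ in
which the rotations $\rho_0,\ldots,\rho_4$ about the lines through
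$J_0,\ldots,J_4$ are linearly independent modulo $\mathcal L$.

Let $u$ be an infinitesimal motion of $G$. After subtracting a trivial
motion, we may assume that it vanishes on $B_x$. It is induced by an
infinitesimal isometry on each of the cliques
$B_x,J_0\cup J_1,\ldots,J_3\cup J_4,B_y$. Two consecutive isometries
agree on a pair $J_i$, so they differ by a multiple $\alpha_i\rho_i$. The
isometry on $B_y$ is then $\sum_i\alpha_i\rho_i$, and it lies in
$\mathcal L$. Hence all $\alpha_i$ are zero. It follows that $u$ vanishes
on the chain and on $B_y$, and therefore also on $G_0$. Thus $G$ is
rigid.

\emph{Sufficiency for global rigidity.}
Assume that every surplus is positive. By the previous part, $\Gamma$ is
connected, and for every edge $e$, every model of $\Gamma-e$ is rigid.
Suppose that $G$ is a spanning subgraph of a graph $H$ that is saturated
for global rigidity. Let $e=xy$ be an edge of $\Gamma$, let $C$ be the
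vertex set of its link, and let $I$ be the set of interior vertices of
the link. For a bar, $I=\emptyset$.

We first show that $C$ is a clique of $H$. This is clear for a bar. For a
chain, $G-I$ is a model of $\Gamma-e$, so $H-I$ is rigid. Every vertex of
$J_0$ is joined to every vertex of $J_4$ by a path through $I$. By
Lemma~\ref{lem:saturated}(b), $J_0\cup J_4$ is a clique of $H$.
Lemmas~\ref{lem:ring} and~\ref{lem:saturated}(a) now show that $C$ is a
clique.

Let $w\in C\setminus I$. The graph $G-I-w$ is a model of $\Gamma-e$, and
every vertex of $I$ is adjacent in $H$ to at least three of its vertices.
Hence $H-w$ is rigid, and $N_H[w]$ is a clique by
Lemma~\ref{lem:saturated}(b). Taking $w\in B_x$ shows that $B_x\cup C$ is
a clique. Then taking $w\in B_y$ shows that $B_x\cup C\cup B_y$ is a
clique.

These cliques, one for each edge of $\Gamma$, cover $H$. The cliques of
two adjacent edges share a body. Since $\Gamma$ is connected,
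Lemma~\ref{lem:saturated}(a) makes $H$ complete, a contradiction.
\end{proof}

\subsection{Weighted edge and vertex deletion}\label{sec:weighted}

We describe our multigraphs by orienting them so that every nonroot node
has indegree exactly $D$. The surplus of $S$ is then $\out(S)$, the
number of arcs leaving $S$.

The multigraph $\Gamma(\cA)$ has a root $r$, nodes $a_i$ for $i\in[m]$,
and nodes $z_{ij}$ for $i\in[m]$ and $j\in[q]$. For each $j$, it contains
the directed path $z_{1j},z_{2j},\ldots,z_{mj},r$. It has an arc from
$a_i$ to $z_{ij}$ whenever $j\in A_i$. Finally, we add parallel arcs from
$r$ until every nonroot node has indegree $D$. For each $i$, choose one
arc $f_i$ from $r$ to $a_i$ and call it \emph{light}. All other arcs are
\emph{heavy}. For $T\subseteq[m]$, put
$\Gamma_T(\cA)=\Gamma(\cA)-\{f_i:i\in T\}$.

This network is a variant of the usual representation of a transversal
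matroid by disjoint paths. A related construction with light and heavy
edges, for a uniform matroid, appears in \cite{CXZ2}. Let $\cA^+$ be
obtained from $\cA$ by adding the element $q+1$ to every set.

\begin{lemma}\label{lem:network}
For $T\subseteq[m]$, a model of $\Gamma_T(\cA)$ is rigid if and only if
$T$ contains no violator of $\cA$. A model of $\Gamma_T(\cA^+)$ is
globally rigid if and only if $T$ contains no violator of $\cA$.
\end{lemma}

\begin{proof}
The digraph $\Gamma(\cA)-r$ is acyclic and has indegrees at most two. So
a nonempty set $S$ of nonroot nodes induces at most $2(|S|-1)$ arcs, and
$\Gamma_T(\cA)$ is sparse. Put $T_S=\{i\in T:a_i\in S\}$. The surplus of
$S$ in $\Gamma_T(\cA)$ is $\out(S)-|T_S|$.

Every node has a directed path to $r$, so the surplus is positive if
$T_S=\emptyset$. For each $j\in A(T_S)$, choose $i\in T_S$ with
$j\in A_i$. The path $a_i,z_{ij},\ldots,z_{mj},r$ leaves $S$, and the
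paths for different $j$ are arc-disjoint. Thus the surplus is at least
$|A(T_S)|-|T_S|$. Conversely, for nonempty $T'\subseteq T$, the set
\[
S=\{a_i:i\in T'\}\cup\{z_{ij}:i\in[m],\ j\in A(T')\}
\]
has surplus exactly $|A(T')|-|T'|$. The first assertion now follows from
Proposition~\ref{prop:model}. Passing to $\cA^+$ increases $|A(T')|$ by
one for every nonempty $T'$, which gives the second.
\end{proof}

Write $\Gamma$ for $\Gamma(\cA)$ when the property is rigidity, and for
$\Gamma(\cA^+)$ when it is global rigidity. Define $\Gamma_T$ in the same
way. Take a model of $\Gamma$ in which every link is a bar and every body
has exactly $d+1$ vertices outside the links. For edge deletion, give
cost one to the $m$ light bars. For vertex deletion, give cost one to one
end of each light bar. Every other edge, or vertex, costs $m+1$.

A deletion of cost at most $m$ corresponds to a set $T\subseteq[m]$. It
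costs $|T|$ and leaves a model of $\Gamma_T$. By Lemma~\ref{lem:network}
and $\eta(\cA)\leq m$, the optimum is $\eta(\cA)$ in all four weighted
problems.

\subsection{Unit costs by protecting cliques}\label{sec:unit}

We first define a graph $G$ and a collection of its cliques, called
\emph{blocks}. Bodies again have exactly $d+1$ vertices outside the
links.
\begin{itemize}
\item For $d=2$, where the property is rigidity, $G$ is the model of
$\Gamma$ with bars only. The blocks are the bodies and the heavy bars.
\item For $d=3$, the graph $G$ is the model of $\Gamma$ in which light
arcs are bars and heavy arcs are chains. The blocks are the bodies and
the four cliques of each chain.
\item For $d\geq4$, take the graph constructed for dimension three and
successively add $d-3$ vertices adjacent to all others. Add these
vertices to every block.
\end{itemize}
In each case, the light bars are exactly the edges lying inside no block.
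Every block has at least $d$ vertices, and at least $d+1$ if $d\geq3$.
Let $G_T$ be $G$ without the light bars indexed by $T$. By
Lemma~\ref{lem:network} and Theorem~\ref{thm:coning}, $G_T$ has the
property in $\R^d$ if and only if $T$ contains no violator.

We now protect the blocks in the way that \cite{CXZ} protects single
edges. Enlarge each block to a clique by adding $2m+d+1$ new vertices,
using different vertices for different blocks. Call the resulting graph
$\widehat G$. It has polynomial size.

Let $F$ be a set of at most $m$ edges of $\widehat G$, and let $T$ index
the light bars in $F$. Each enlarged block has at least $d+1$ vertices
that meet no edge of $F$. By Lemma~\ref{lem:operations}(d), it induces a
globally rigid subgraph of $\widehat G-F$. By
Lemma~\ref{lem:operations}(b), we may thus restore all edges of $F$ other
than the light bars without affecting the property. By
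Lemma~\ref{lem:operations}(a,c) and the lower bounds on the sizes of the
blocks, we may then remove the new vertices, block by block, again
without affecting it. The graph that remains is $G_T$.

Hence $F$ destroys the property exactly when $T$ contains a violator.
Since $\eta(\cA)\leq m$, the minimum number of edges whose deletion from
$\widehat G$ destroys the property is $\eta(\cA)$.

\subsection{Approximating the smallest violator}

By Sections~\ref{sec:weighted} and~\ref{sec:unit}, it remains to prove
lower bounds for $\eta$. We use two gap theorems.

\begin{theorem}[Lin, {\cite[Theorem~1.3]{Lin}}; see also {\cite[Theorem~4.3]{EvenSet}}]
\label{thm:lin}
Let $F$ be a graph on $N$ vertices, and let $k$ satisfy $6\mid k+1$ and
$\lceil N^{6/(k+6)}\rceil>(k+6)!$. Put $s=\binom k2$ and $\ell=(k+1)!$.
One can construct in polynomial time a bipartite graph with sides $P,Q$
such that the following holds. If $F$ has a $k$-clique, then some $s$
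vertices of $P$ have at least $N^{6/(k+1)}$ common neighbors. Otherwise,
any $s$ vertices of $P$ have at most $\ell$ common neighbors.
\end{theorem}

\begin{theorem}[Manurangsi, \cite{Manurangsi}]\label{thm:manurangsi}
Assume ETH. There is a constant $C_0>0$ such that no polynomial-time
algorithm, given a graph on $N$ vertices and an integer $k\leq N$,
distinguishes the case that the graph has a $k$-clique from the case that
any $k$ vertices span at most $\varepsilon\binom k2$ edges, where
$\varepsilon=N^{-1/(\log\log N)^{C_0}}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{NP-hardness.}
Computing the girth of a transversal matroid is NP-hard \cite{McCormick};
a proof is also given in \cite{ACM}.

\emph{Constant factors.}
We adapt the minimum-degree argument that Bhattacharyya et al.\
\cite{EvenSet} use for linearly dependent sets. We may assume that
$\gamma$ is an integer. Take an instance $(F,k)$ of the W[1]-hard clique
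problem, and add universal vertices, increasing $k$ accordingly, until
$6\mid k+1$. With $s$ and $\ell$ as in Theorem~\ref{thm:lin}, put
\[
a=\ell(2\gamma s^2)^s,\qquad b=s(as+1).
\]
By adding a number of isolated vertices that depends only on $k$ and
$\gamma$, we ensure that Theorem~\ref{thm:lin} applies and that
$N^{6/(k+1)}\geq as+1$. In the resulting bipartite graph, give each
vertex of $P$ its own $a$ elements, and each vertex of $Q$ its own $s-1$
elements. The family $\cA$ has one set for each edge, consisting of the
elements of its two ends.

If $F$ has a $k$-clique, the bipartite graph contains $K_{s,as+1}$ with
its $s$-side in $P$. The $b$ edges of this subgraph cover
$as+(s-1)(as+1)=b-1$ elements, so $\eta(\cA)\leq b$.

Suppose that $F$ has no $k$-clique, and let $T$ be a minimum violator,
viewed as an edge set. Consider a vertex that owns $w$ elements and has
degree $t\geq1$ in $T$. Removing its edges from $T$ leaves a set that is
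not a violator. Thus $|T|-t\leq|A(T)|-w<|T|-w$, and so $t>w$. Let $\nu$
be the number of vertices of $P$ met by $T$, and let $t_v\geq s$ be the
degrees of the vertices $v\in Q$ met by $T$. Then
\[
\nu a\leq|T|=\sum_vt_v\leq s\sum_v\binom{t_v}s
\leq s\ell\binom\nu s\leq\ell\nu^s.
\]
It follows that $\nu\geq(a/\ell)^{1/s}=2\gamma s^2$. Hence
$\eta(\cA)\geq2\gamma s^2a>\gamma b$.

\emph{Almost polynomial factors.}
Take an instance of Theorem~\ref{thm:manurangsi}, where we may assume
$k\geq3$. Give each vertex its own $k-2$ elements. For each edge, put
into $\cA$ two copies of the set of elements of its ends. A $k$-clique
gives a violator of size $k(k-1)$.

In the other case, let $T$ be a violator, and let $W$ be the set of ends
of its edges. Put $w=|W|$, and let $e(W)$ be the number of edges spanned
by $W$. Then
\[
(k-2)w<|T|\leq2e(W)\leq w(w-1),
\]
so $w\geq k$. Averaging over the $k$-subsets of $W$ gives
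$2e(W)\leq\varepsilon w(w-1)$. Therefore $w>(k-2)/\varepsilon$, and
\[
|T|>\frac{(k-2)^2}{\varepsilon}\geq\frac{k(k-1)}{6\varepsilon}.
\]
The deletion instance has $n$ vertices with $N\leq n\leq N^{O(1)}$. For
large $N$, the gap $1/(6\varepsilon)$ exceeds
$n^{1/(\log\log n)^{C_0+1}}$.
\end{proof}

\subsection{Vertex deletion in unbounded dimension}

A body has $D=\Theta(d^2)$ degrees of freedom. We use this to encode the
search for a $k$-clique in dimension $\Theta(\sqrt k)$.

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Let $(F_0,k_0)$ be a clique instance with $4\leq k_0\leq|V(F_0)|$. Let
$F$ consist of three copies of $F_0$ and all edges between different
copies, and put $k=3k_0$. If $F_0$ has a $k_0$-clique, then $F$ has a
$k$-clique. Otherwise, $F$ has no clique on $k-2$ vertices, so any set of
at most $k$ vertices spans at most $\binom k2-3$ edges. Let
$e_1,\ldots,e_m$ be the edges of $F$. Put $g=\binom k2-1$, and let $d$ be
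the least integer with $D\geq8k+4$. Then $d=\Theta(\sqrt k)$ and
$d+1\leq3k$.

\emph{The multigraph.}
The nodes of $\Gamma$ are a root $r$, nodes $a_1,\ldots,a_m$, and layers
$\Lambda_1,\ldots,\Lambda_m$ of $k$ nodes each, indexed cyclically. There
are four parallel arcs from $a_i$ to each node of $\Lambda_i$, and four
from each node of $\Lambda_i$ to each node of $\Lambda_{i+1}$. There are
$g$ arcs from $\Lambda_1$ to $r$, at most $k$ from any one node. We add
arcs from $r$ until every nonroot node has indegree $D$. Each nonroot
node then receives at least $D-(4k+4)\geq4k$ arcs from $r$. All degrees
in $\Gamma-r$ are at most $8k+4\leq D$, so $\Gamma$ is sparse.

We claim that every nonempty set $S$ of nonroot nodes satisfies
\begin{equation}\label{eq:out}
\out(S)\geq\min\{g,\,2k|S|\}.
\end{equation}
Call a layer \emph{occupied} if more than half of its nodes lie in $S$.
If no layer is occupied, each node of $S$ sends at least $2k$ arcs out of
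$S$. If all layers are occupied, each node of $\Lambda_1\setminus S$
receives more arcs from $S$ than it sends to $r$, so $\out(S)\geq g$.
Otherwise, some occupied layer is followed by an unoccupied one, and at
least $4(k/2)^2\geq g$ arcs leave $S$ between them. This proves
\eqref{eq:out}.

\emph{The graph.}
For each $i$, choose one arc $f_i$ from $r$ to $a_i$. Take a model of
$\Gamma-\{f_1,\ldots,f_m\}$ with bars only, in which every body has
$m+k+d+2$ \emph{spare} vertices lying in no bar. Add the vertices of $F$
to the clique $B_r$. For each edge $e_i=uv$, add two further vertices to
the clique $B_{a_i}$, and join one to $u$ and the other to $v$. Call
these two edges the \emph{selectors} of $e_i$, and call the whole graph
$G$. Its size is polynomial in $|V(F_0)|$. Every vertex outside $V(F)$
meets at most one edge that leaves its body.

Suppose that $X$ is a $k$-clique of $F$. Let $S$ consist of all layers
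and all $a_i$ with $e_i\subseteq X$, so that $\out(S)=g$. Deleting $X$
removes both selectors of each such $e_i$. The number of edges of $G-X$
that leave a body of $S$ is therefore $D|S|+g-\binom k2=D|S|-1$. By
Lemma~\ref{lem:count}, $G-X$ is not rigid, so it has neither property.

Now suppose that $F_0$ has no $k_0$-clique, and let $X\subseteq V(G)$
have at most $k$ vertices. We show that $G-X$ is globally rigid, and
hence has both properties.

\emph{Rigidity after one more deletion.}
Let $w$ be a vertex outside $B_r\cup X$, and put $X'=X\cup\{w\}$. Call
the arc $f_i$ \emph{lost} if $e_i\subseteq X$, or if $X'\setminus V(F)$
contains an end of an edge between $B_r$ and $B_{a_i}$. Call any other
arc \emph{lost} if $X'$ contains an end of its bar. Put
$j=|X\setminus V(F)|$. Each of the $j+1$ vertices of $X'\setminus V(F)$
causes at most two losses. If $j=0$, at most $\binom k2-3+2=g$ arcs are
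lost. If $j\geq1$, the number of lost arcs is at most
\[
\binom{k-j}2+2j+2\leq\binom k2-\frac{j(k-1)}2+2j+2\leq g,
\]
since $k\geq12$. Moreover, a nonempty set $S$ of nonroot nodes meets at
most $|S|$ of the arcs $f_i$ and at most $k+1$ other lost arcs, and
$|S|+k+1\leq2k|S|$. By \eqref{eq:out}, deleting the lost arcs from
$\Gamma$ gives a multigraph $\Gamma'$ in which every surplus is
nonnegative.

If $f_i$ is not lost, then the $D-1$ bars between $B_r$ and $B_{a_i}$
survive in $G-X'$, and so does at least one selector of $e_i$. These $D$
edges are disjoint, so by Tay's theorem $(B_r\cup B_{a_i})\setminus X'$
induces a rigid subgraph. By Lemma~\ref{lem:operations}(b), we may add an
edge between these two bodies without affecting rigidity. Do this for
every such $i$, using distinct surviving spare vertices. The resulting
graph contains a spanning model of $\Gamma'$. By
Proposition~\ref{prop:model}, $G-X'$ is rigid.

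\emph{Global rigidity.}
Suppose that $G-X$ is a spanning subgraph of a graph $H$ that is
saturated for global rigidity. By the previous step and
Lemma~\ref{lem:saturated}(b), $N_H[w]$ is a clique for every
$w\notin B_r$. Hence, for each nonroot node $x$, all vertices of
$B_x\setminus X$ have the same closed neighborhood in $H$. At least $4k$
disjoint bars join $B_x$ to $B_r$, and at least $3k\geq d+1$ of them
avoid $X$. So this neighborhood is a clique that contains
$B_x\setminus X$ and at least $d+1$ vertices of $B_r$. By
Lemma~\ref{lem:saturated}(a), $(B_x\cup B_r)\setminus X$ is a clique for
every $x$, and then $H$ is complete. This is a contradiction.

Thus, for either property, at most $k$ vertex deletions can destroy it in
$\R^d$ exactly when $F_0$ has a $k_0$-clique. This proves NP-hardness.
Since $d^2=\Theta(k_0)$, an algorithm with running time
$f(d)\,n^{o(d^2)}$ would decide the clique instance in time
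$f'(k_0)\,|V(F_0)|^{o(k_0)}$ for some computable $f'$. By the theorem of
Chen, Huang, Kanj and Xia \cite{CHKX}, this contradicts ETH. Their
reduction and ours are deterministic, so a randomized algorithm would
contradict the randomized version of ETH.
\end{proof}

\section*{AI disclosure}
The results and the text of this paper were produced by an AI system.

\end{document}
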